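\documentclass[12pt,leqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage[a4paper,top=1.2in,bottom=1.2in,left=1in,right=1in]{geometry}
\usepackage{amssymb}
\usepackage[shortlabels]{enumitem}
\setlist[itemize,enumerate]{leftmargin=11mm,itemsep=1mm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{capagain}{Lemma~\ref{lem:cap}}
\newtheorem*{coveragain}{Lemma~\ref{lem:cover}}

\newcommand{\N}{\mathbb{N}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\bt}{\mathsf{B}}
\newcommand{\mca}{\mathcal}

\newcounter{tbox}
\newcommand{\sta}[1]{%
  \par\medskip\refstepcounter{tbox}\noindent
  \parbox{\linewidth}{(\thetbox) \emph{#1}}\par\medskip}

\newcommand{\capstatement}{%
If $A$ is a cap set in a finite vector space $V$ over $\F_3$, then $|A|\leq 3|V|^{14/15}$.}

\newcommand{\coverstatement}{%
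Let $b,d,h\in\N$, write $\eta=bh$ and $q=3^{\eta}$, and assume that $d\geq\eta^{h-1}$. Then there is a $3$-graph $\Omega$, whose vertex set is a vector space $V$ over $\F_3$ with $|V|=q^{bd}$, such that:
\begin{enumerate}[label=\textup{(\alph*)}]
\item all subgraphs of $\Omega$ with at most $h$ hyperedges are iteratively tripartite; and
\item there is a family $\mca{C}$ of at most $2^{q^{4d}}$ cap sets in $V$ such that each stable set in $\Omega$ lies in a member of $\mca{C}$.
\end{enumerate}}

\title[A short proof for off-diagonal Ramsey numbers of 3-graphs]{A short proof of the characterization of 3-graphs with polynomial off-diagonal Ramsey numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gishboliner, Hajebi and Li recently proved that the off-diagonal Ramsey number $R(H,n)$ of a $3$-graph $H$ grows polynomially in $n$ only if $H$ is \textit{iteratively tripartite}, that is, contained in an iterated blow-up of one hyperedge. We give a short, self-contained proof of their main theorem, valid for a wider range of $n$. The vertices of our $3$-graph are polynomials in one variable over a field of characteristic three, and the main point is that a stable set, when closed up under congruences of low degree, becomes a cap set. This replaces the arithmetic removal theorem, the supersaturation lemma, the container induction and Shearer's inequality in the original argument.
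\end{abstract}

\maketitle

\section{Introduction}\label{sec:introduction}

\subsection{Background and the main result}
Throughout, $\N=\{1,2,\ldots\}$, $[k]=\{1,\ldots,k\}$, and $\F_q$ is the field with $q$ elements. A \textit{$3$-graph} $G$ consists of a finite set $V(G)$ of vertices and a set $E(G)$ of $3$-subsets of $V(G)$, called hyperedges. \textit{Subgraphs} are obtained by deleting vertices and hyperedges, and $G[X]$ is the subgraph induced by $X\subseteq V(G)$. We call $X$ \textit{stable} if $G[X]$ has no hyperedge, and write $\alpha(G)$ for the size of a largest stable set. The \textit{Ramsey number} $R(H,n)$ of a $3$-graph $H$ is the least $N$ such that each $3$-graph on $N$ vertices has a subgraph isomorphic to $H$ or a stable set of size $n$.

For $t\in\N$, let $\bt_t$ be the $3$-graph on $\F_3^t$ in which three distinct vectors form a hyperedge if, at the first position where they do not all agree, their entries are pairwise distinct. This is the $t^{\rm th}$ lexicographic power of one hyperedge. The subgraphs of $\bt_1,\bt_2,\ldots$, and all $3$-graphs isomorphic to them, are called \textit{iteratively tripartite}.

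By a 1972 theorem of Erd\H{o}s and Hajnal \cite{EH}, these $3$-graphs have Ramsey numbers bounded by a polynomial in $n$. That no other $3$-graph does was conjectured by Conlon, Fox, Gunby, He, Mubayi, Suk, Verstra\"ete and Yu \cite{conjecture}. Gishboliner, Hajebi and Li settled the conjecture in the following form.

\begin{theorem}[Gishboliner, Hajebi and Li {\cite[Theorem~1.2]{GHL}}]\label{thm:GHL}
Let $c,h,n\in\N$ satisfy $h\geq 2$ and $n\geq 3^{(30h(c+1))^{6h}}$. Then there is a $3$-graph $G$ on $n^c$ vertices with $\alpha(G)<n$, all of whose subgraphs with $h$ hyperedges are iteratively tripartite.
\end{theorem}

The aim of this note is to give a simpler proof. We obtain the statement below, which contains Theorem~\ref{thm:GHL} because $150hc\leq(30h(c+1))^6$.

\begin{theorem}\label{thm:main}
Let $c,h,n\in\N$ satisfy $h\geq 2$ and $n\geq 3^{(150hc)^{h}}$. Then there is a $3$-graph $G$ on $n^c$ vertices with $\alpha(G)<n$, all of whose subgraphs with at most $h$ hyperedges are iteratively tripartite.
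\end{theorem}

The closest earlier work is as follows.

\begin{itemize}
\item Before \cite{GHL}, the conjecture was known for $3$-graphs with at most two tight components \cite{conjecture}, and then for those with at most five, by work of Conlon, He, Nie and Post \cite{CHNP}. A linear $3$-graph with superpolynomial Ramsey number had been found in \cite{linear}.

\item The proof in \cite{GHL} starts from the arithmetic triangle removal theorem of Fox and Lov\'asz \cite{FL}. A count of prefixes then gives a supersaturation lemma: dense sets in a tensor power of $\bt_t$ contain large complete tripartite subgraphs. An induction turns this into containers for the stable sets of the tensor power. Shearer's inequality transfers the resulting count of stable tuples to a union of blown-up tensor powers, from which $G$ is sampled.

\item Hajebi \cite{Hajebi} has since proved a far more general theorem, for directed hypergraphs of every uniformity $r\geq 3$. His proof also counts stable tuples in tensor powers and then amplifies the saving, after first constructing a suitable seed by the slice-rank method. We treat only undirected $3$-graphs.
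\end{itemize}

We keep three ideas from \cite{GHL}: combining copies of $\bt_t$ indexed by the $h$-subsets of a set, relating $\bt_t$ to the equation $x+y+z=0$, and sampling $G$ from a $3$-graph with few stable sets. Indeed, the $3$-graph we sample from is an induced subgraph of theirs (with different parameters). It is induced on the Taylor expansions of polynomials at several points, that is, on a multiplicity code of Rosenbloom and Tsfasman \cite{RT}; see also Skriganov \cite{Skriganov}.

What is new is this choice of vertex set and the treatment of stable sets that it allows. The container of a stable set is given by a one-line formula, and it is a cap set because a nonzero polynomial has no more roots than its degree. None of the four steps that precede the sampling in \cite{GHL} is then needed. We use only the cap-set bound of Ellenberg and Gijswijt \cite{EG}, an extension of which is already an ingredient of \cite{FL}. Its short proof is included, so the argument relies on no outside result.

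\subsection{Corollaries}
Choosing $c$ as large as Theorem~\ref{thm:main} permits gives the bound below. The exponent $1+1/h$ improves on the $1+1/(6h)$ of \cite[Corollary~1.3]{GHL}, and equals the one in \cite[Corollary~2.5]{Hajebi}.

\begin{corollary}\label{cor:ramsey}
If a $3$-graph $H$ with $h$ hyperedges is not iteratively tripartite, then for all integers $n\geq 3^{(150h)^h}$,
$$\log_3 R(H,n)>\frac{(\log_3 n)^{1+1/h}}{300h}.$$
\end{corollary}

\begin{proof}
The assumption on $H$ forces $h\geq 2$. Put $K=(\log_3n)^{1/h}/(150h)\geq 1$. Theorem~\ref{thm:main} applies with $c=\lfloor K\rfloor\geq K/2$, and gives $R(H,n)>n^c\geq n^{K/2}$.
\end{proof}

The solution in \cite[Corollary~1.4]{GHL} to the coloring problem of Bohman, Frieze and Mubayi uses only the statement of Theorem~\ref{thm:GHL}, so it too may be based on the present proof.

\subsection{Organization}
Section~\ref{sec:sampling} states two lemmas and derives Theorem~\ref{thm:main} from them. The first is the known cap-set bound, whose proof we recall in Section~\ref{sec:cap}. The second is the new step, and is proved in Section~\ref{sec:cover}.

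\section{Sampling from a vector space}\label{sec:sampling}

A \textit{cap set} in a vector space over $\F_3$ is a subset with no three distinct elements $x,y,z$ such that $x+y+z=0$. Cap sets are polynomially sparse:

\begin{lemma}[Ellenberg and Gijswijt \cite{EG}]\label{lem:cap}
\capstatement
\end{lemma}

The next lemma provides a $3$-graph whose stable sets are covered by few cap sets. Its strength is that the exponent $4d$ in (b) is an arbitrarily small fraction of the exponent $bd$ in the number of vertices.

\begin{lemma}\label{lem:cover}
\coverstatement
\end{lemma}

The theorem follows from these two lemmas by a first-moment calculation.

\begin{proof}[Proof of Theorem~\ref{thm:main} (assuming Lemmas~\ref{lem:cap} and~\ref{lem:cover})]
Put $N=n^c$, $b=75c$, $\eta=bh$ and $q=3^\eta$, and let $d$ be the largest integer with $q^{4d}\leq n$. Since $h\geq2$, we have
$$n\geq 3^{(2\eta)^h}\geq 3^{4\eta^h}=q^{4\eta^{h-1}}.$$
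Thus $d\geq\eta^{h-1}\geq 4$, and so $n<q^{4d+4}\leq q^{5d}$. Let $\Omega$, $V$ and $\mca{C}$ be given by Lemma~\ref{lem:cover}. Then
$$|\mca{C}|\leq 2^n\qquad\text{and}\qquad |V|=\big(q^{5d}\big)^{15c}>N^{15}.$$
By Lemma~\ref{lem:cap}, each member of $\mca{C}$ has at most $3|V|/N$ elements. By (b), the number of stable $n$-sets in $\Omega$ is therefore at most $2^n(3|V|/N)^n/n!$.

Choose an $N$-subset $Z$ of $V$ uniformly at random. A fixed $n$-subset of $V$ lies in $Z$ with probability $\prod_{j=0}^{n-1}\frac{N-j}{|V|-j}\leq(N/|V|)^n$. Hence the expected number of stable $n$-sets inside $Z$ is at most $6^n/n!$, which is less than $1$ because $n!>(n/3)^n$ and $n\geq18$. So $\alpha(\Omega[Z])<n$ for some $Z$, and by (a), the $3$-graph $G=\Omega[Z]$ has all the required properties.
\end{proof}

\section{Using the polynomial method}\label{sec:cap}

Nothing in this section is new. The argument is that of Ellenberg and Gijswijt \cite{EG}, which builds on the method of Croot, Lev and Pach \cite{CLP}; we settle for a slightly weaker exponent.

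\begin{capagain}
\capstatement
\end{capagain}

\begin{proof}
We may take $V=\F_3^t$. By a \textit{monomial} we mean one in $t$ variables with every exponent in $\{0,1,2\}$. The monomials form a basis for the space of functions $V\to\F_3$. Let $M$ be the number of monomials of degree at most $2t/3$. Summing $2^{-\deg u}$ over all monomials $u$ gives $M\cdot 2^{-2t/3}\leq(1+\frac12+\frac14)^t$. Since $7^{15}<2^{20}\cdot3^{14}$, we obtain
$$M\leq\big(7\cdot2^{-4/3}\big)^t\leq 3^{14t/15}.$$
It thus suffices to show that $|A|\leq 3M$.

Replacing each exponent $e$ by $2-e$ shows that at most $M$ monomials have degree greater than $4t/3$. So the functions of degree at most $4t/3$ that vanish outside $A$ form a space of dimension at least $|A|-M$. Some function $P$ in this space is nonzero at $|A|-M$ or more points: put the tables of values of a basis in reduced row echelon form, and add up the rows.

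Consider the matrix $Q=(P(-x-y))_{x,y\in A}$. If $x\neq y$, then $-x-y$ differs from $x$ and $y$, so it lies outside the cap set $A$, and $P(-x-y)=0$. If $x=y$, then $P(-x-y)=P(x)$. Thus $Q$ is diagonal, of rank at least $|A|-M$.

On the other hand, $P(-x-y)$ expands as a linear combination of products $u(x)v(y)$ of monomials with $\deg u+\deg v\leq 4t/3$. Each product has a factor of degree at most $2t/3$. Grouping the products according to such a factor writes $Q$ as a sum of $2M$ matrices of rank at most one. Hence $|A|-M\leq 2M$, as required.
\end{proof}

\section{Covering stable sets via congruences}\label{sec:cover}

We finish with the construction. For convenience, here is the statement again.

\begin{coveragain}
\coverstatement
\end{coveragain}

\begin{proof}
Let $V$ be the set of polynomials in $\F_q[T]$ of degree less than $bd$, including $0$. Then $|V|=q^{bd}$, and $V$ is a vector space of dimension $t=\eta bd$ over $\F_3$. Let $\mca{S}$ be the set of $h$-subsets of $[\eta]$. As $|\mca{S}|\leq 2^\eta<q$, we may choose pairwise distinct points $a_S\in\F_q$, one for each $S\in\mca{S}$.

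Fix a basis of $\F_q$ over $\F_3$, so that each element of $\F_q$ becomes a \textit{block} of $\eta$ entries from $\F_3$. For $S\in\mca{S}$ and $x\in V$, write
$$x=\sum_{j=0}^{bd-1}x_j\,(T-a_S)^j\qquad(x_j\in\F_q),$$
and let $\varphi_S(x)\in\F_3^t$ consist of the blocks $x_0,\ldots,x_{bd-1}$, in this order. Directly from this definition, we have:

\sta{\label{st:prefix} The map $\varphi_S\colon V\to\F_3^t$ is an $\F_3$-linear bijection. For $m\in[bd]$, the vectors $\varphi_S(x)$ and $\varphi_S(y)$ agree in their first $m$ blocks if and only if $(T-a_S)^m$ divides $x-y$.}

For $i\in[\eta]$, say that a $3$-subset $e$ of $V$ has \textit{type $i$} if $\varphi_S(e)\in E(\bt_t)$ for all $S\in\mca{S}$ containing $i$. Let $\Omega$ be the $3$-graph on $V$ whose hyperedges are the $3$-subsets that have at least one type.

Given a subgraph $H$ of $\Omega$ with at most $h$ hyperedges, select one type for each hyperedge, and take $S\in\mca{S}$ containing all the selected types. Then $\varphi_S$ embeds $H$ in $\bt_t$. This gives (a).
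\medskip

For (b), let $\mca{F}$ be the set of monic polynomials of degree $2d$ in $\F_q[T]$, and define the \textit{closure} of a set $X\subseteq V$ to be
$$\overline{X}=\{x\in V:\text{for every }f\in\mca{F},\text{ there is }x'\in X\text{ with }x'\equiv x\ (\mathrm{mod}\ f)\}.$$
Clearly $X\subseteq\overline{X}$. There are few closures:

\sta{\label{st:few} At most $2^{q^{4d}}$ subsets of $V$ are of the form $\overline{X}$.}

There are $q^{2d}$ polynomials $f\in\mca{F}$, with $q^{2d}$ residue classes modulo each of them. The set $\overline{X}$ is determined by which of these $q^{4d}$ classes meet $X$, and \eqref{st:few} follows.

\sta{\label{st:cap} If $X$ is stable in $\Omega$, then $\overline{X}$ is a cap set.}

Suppose that $x,y,z\in\overline{X}$ are distinct and $x+y+z=0$. For $S\in\mca{S}$, let $m_S\geq0$ be the multiplicity of $a_S$ as a root of the nonzero polynomial $x-y$. Then $\sum_{S\in\mca{S}}m_S\leq\deg(x-y)<bd$, and so
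$$\sum_{i\in[\eta]}\ \sum_{S\ni i}m_S=h\sum_{S\in\mca{S}}m_S<hbd=\eta d.$$
Fix $i\in[\eta]$ with $\sum_{S\ni i}m_S<d$. Since $i$ lies in $\binom{\eta-1}{h-1}\leq\eta^{h-1}\leq d$ members of $\mca{S}$, the polynomial
$$\prod_{S\ni i}(T-a_S)^{m_S+1}$$
has degree less than $2d$, and hence divides some $f\in\mca{F}$. By the definition of $\overline{X}$, there are $x',y',z'\in X$ congruent modulo $f$ to $x,y,z$, respectively.

Let $S\in\mca{S}$ contain $i$. By \eqref{st:prefix}, the vectors $\varphi_S(x),\varphi_S(y),\varphi_S(z)$ sum to zero, and the first position where they do not all agree lies within their first $m_S+1$ blocks. Their entries at this position are pairwise distinct, because three elements of $\F_3$ with sum zero are either all equal or pairwise distinct. By \eqref{st:prefix} again, replacing $x,y,z$ with $x',y',z'$ leaves the first $m_S+1$ blocks of each vector unchanged. Therefore
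$$\{\varphi_S(x'),\varphi_S(y'),\varphi_S(z')\}\in E(\bt_t).$$
In particular, $x',y',z'$ are distinct. As $S\ni i$ was arbitrary, $\{x',y',z'\}\subseteq X$ is a hyperedge of type $i$. This contradicts the stability of $X$, and establishes \eqref{st:cap}.
\medskip

By \eqref{st:few} and \eqref{st:cap}, the family $\mca{C}=\{\overline{X}:X\text{ is stable in }\Omega\}$ satisfies (b).
\end{proof}

\section{AI declaration}
This note, including the new argument in Section~\ref{sec:cover}, was produced by Claude, an AI model made by Anthropic.

\begin{thebibliography}{99}

\bibitem{linear}
D.~Conlon, J.~Fox, B.~Gunby, X.~He, D.~Mubayi, A.~Suk, and J.~Verstra\"ete.
On off-diagonal hypergraph Ramsey numbers.
arXiv:2404.02021, 2024.

\bibitem{conjecture}
D.~Conlon, J.~Fox, B.~Gunby, X.~He, D.~Mubayi, A.~Suk, J.~Verstra\"ete, and H.-H.~H. Yu.
When are off-diagonal hypergraph Ramsey numbers polynomial?
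arXiv:2411.13812, 2024.

\bibitem{CHNP}
D.~Conlon, X.~He, J.~Nie, and L.~Post.
New bounds for off-diagonal hypergraph Ramsey numbers.
arXiv:2610.14829, 2026.

\bibitem{CLP}
E.~Croot, V.~F. Lev, and P.~P. Pach.
Progression-free sets in $\mathbb{Z}_4^n$ are exponentially small.
\textit{Ann. of Math. (2)}, 185:331--337, 2017.

\bibitem{EG}
J.~S. Ellenberg and D.~Gijswijt.
On large subsets of $\mathbb{F}_q^n$ with no three-term arithmetic progression.
\textit{Ann. of Math. (2)}, 185:339--343, 2017.

\bibitem{EH}
P.~Erd\H{o}s and A.~Hajnal.
On Ramsey like theorems. Problems and results.
In \textit{Combinatorics (Proc. Conf. Combinatorial Math., Oxford, 1972)}, pages 123--140, 1972.

\bibitem{FL}
J.~Fox and L.~M. Lov\'asz.
A tight bound for Green's arithmetic triangle removal lemma in vector spaces.
\textit{Adv. Math.}, 321:287--297, 2017.

\bibitem{GHL}
L.~Gishboliner, S.~Hajebi, and X.~Li.
Off-diagonal Ramsey numbers of $3$-graphs.
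arXiv:2610.32644, 2026.

\bibitem{Hajebi}
S.~Hajebi.
Lexicographic amplification for directed hypergraphs.
arXiv:2612.06264, 2026.

\bibitem{RT}
M.~Yu. Rosenbloom and M.~A. Tsfasman.
Codes for the $m$-metric.
\textit{Problems Inform. Transmission}, 33:45--52, 1997.

\bibitem{Skriganov}
M.~M. Skriganov.
Coding theory and uniform distributions.
arXiv:math/9909163, 1999.

\end{thebibliography}

\end{document}
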